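\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\DN}{\mathcal D_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\tw}{\tilde\omega}
\newcommand{\cw}{\check\omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tail}[1]{\mathrm{(T}_{#1}\mathrm{)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{\textbf{Sharp regularity and tail conditions for subcritical limits of a 1D KPZ growth surface}}
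\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Adhikari--Chatterjee growth surface with noise of strength $N^{-1/4-\eps}$, $\eps>0$. Liu, Luo, Wu and Zong obtained the additive stochastic heat equation as its limit, using eight moments of the noise and $4/\eps$ derivatives of the driving function. We find the optimal form of both hypotheses. With $\theta=1/(1+4\eps)$, the limit holds for tails $o(u^{-\max\{6,8\theta\}})$ and for driving functions of class $C^\alpha$, $\alpha>1+\theta$. The tail condition is necessary. At $\alpha=1+\theta$ an explicit coupling constant decides between the additive equation and the KPZ equation, and $|u|^{1+\theta}$ gives KPZ. The two-term centering of Liu, Luo, Wu and Zong has its own sharp threshold, $1+3\theta$. The noise need not have a density. The proof rests on heat kernel bounds for the response of the surface to a single noise variable.
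\end{abstract}

\section{Introduction}
\subsection{Models and main results}

Fix $\eps>0$ and put
\[
\delta=N^{-\frac14-\eps},\qquad \theta=\frac1{1+4\eps}\in(0,1),\qquad\text{so that}\quad \delta^\theta=N^{-\frac14}.
\]
A \emph{site} is a point $(t,x)\in\Z_{\ge0}\times\Z$ with $t+x$ even. The recursion below, introduced in \cite{AC}, does not couple these points to those of the other parity.

\begin{definition}
Given a measurable driving function $\phi$ and independent noise variables $\omega(t,x)$, the height function is determined by $f_N(0,\cdot)=0$ and
\begin{equation}\label{eq:model}
f_N(t,x)=\frac{f_N(t-1,x-1)+f_N(t-1,x+1)}2+\phi\big(f_N(t-1,x-1)-f_N(t-1,x+1)\big)+\delta\omega(t,x).
\end{equation}
\end{definition}

The first two assumptions below are always in force. The third is invoked when needed.
\begin{itemize}
\item \textbf{\emph{Distributions.}} The law of $\omega(t,x)$ depends only on $t$. It is centered with variance $\mu_2>0$, and the variables $\omega(t,x)^2$ are uniformly integrable.
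\item \textbf{\emph{Regularity.}} The function $\phi$ is even, vanishes at $0$, and lies in the H\"older class $C^\alpha[-u_0,u_0]$ for some real $\alpha>1$. We take $u_0>0$ so small that $|\phi'|\le1/4$ on this interval.
\item \textbf{\emph{Tails.}} Condition $\Tail M$ means that $\sup_t u^M\,\PP(|\omega(t,x)|>u)\to0$ as $u\to\infty$. For i.i.d.\ noise it follows from a finite $M$-th moment.
\end{itemize}

Given a deterministic \emph{centering} $c_N:\Z_{\ge0}\to\R$, set
\[
F_N(t,x)=N^\eps\big(f_N(Nt,\sqrt Nx)-c_N(Nt)\big)
\]
when $(Nt,\sqrt Nx)$ is a site, and interpolate linearly on the triangles formed by neighboring sites. Convergence in law refers to $C([0,\infty)\times\R)$ with the locally uniform topology. Let $\xi$ be space-time white noise, and let $h_0$ solve the additive stochastic heat equation (SHE)
\[
\partial_th_0=\tfrac12\partial_x^2h_0+\sqrt{2\mu_2}\,\xi,\qquad h_0(0,\cdot)=0.
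\]

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $\alpha>1+\theta$, and assume $\Tail{8\theta}$. There is a centering with the following properties.
\begin{enumerate}
\item[(i)] If $\Tail6$ holds, then $F_N$ converges in law to $h_0$.
\item[(ii)] If $\alpha\ge3/2$, then the finite-dimensional distributions of $F_N$ converge to those of $h_0$, even without $\Tail6$.
\end{enumerate}
\end{theorem}

Thus fewer than two derivatives suffice for every $\eps>0$. For i.i.d.\ noise and $\eps\ge3/4$, part (ii) needs only a finite variance. The next theorem determines when the explicit centering of \cite{LLWZ} is correct.

\begin{theorem}\label{thm:center}
Assume the hypotheses of Theorem \ref{thm:main}(i), a common third moment $\mu_3$, and
\begin{equation}\label{eq:germ}
\phi(u)=\tfrac\beta8u^2+(\gamma+o(1))|u|^{1+3\theta}\qquad(u\to0)
\end{equation}
for some $\beta,\gamma\in\R$. With $c_N(t)=\big(\frac\beta2\mu_2\delta^2+\frac{\beta^2}6\mu_3\delta^3\big)t$, the field $F_N$ converges in law to $h_0$ if and only if $\gamma=0$.
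\end{theorem}

If $\alpha>1+3\theta$, then Taylor's formula gives \eqref{eq:germ} with $\gamma=0$, where $\beta=4\phi''(0)$ for $\alpha\ge2$ and $\beta=0$ for $\alpha<2$. Theorems 1.3 and 1.4 of \cite{LLWZ} give the same convergence for $\eps\in(0,1)$. They assume either eight moments and $\alpha\ge4/\eps$, or $20/\eps$ moments and $\alpha\ge4$. Since $\max\{6,8\theta\}<8$ and $1+3\theta<4$, both are contained in Theorem \ref{thm:center}.

We turn to the borderline $\alpha=1+\theta$. For $\beta\ne0$ let $h_\beta=\beta^{-1}\log\mathcal Z$ be the Cole--Hopf solution of the KPZ equation, where
\[
\partial_t\mathcal Z=\tfrac12\partial_x^2\mathcal Z+\beta\sqrt{2\mu_2}\,\mathcal Z\xi,\qquad \mathcal Z(0,\cdot)=1 .
\]
Let $p_r(x)=p(r,x)$ be the simple random walk kernel, and $K_r(x)=K(r,x)=p_{r-1}(x-1)-p_{r-1}(x+1)$. For i.i.d.\ noise, the stationary gradient of the linear model is distributed as $\mathcal K=\sum_{r\ge1,y}K_r(y)\omega(r,y)$. It has a smooth density $\pi$, even for discrete noise (Lemma \ref{lem:density}). Define
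\begin{equation}\label{eq:beta}
\beta_N=-4N^{1/4}\int_{|\delta u|\le u_0}\phi'(\delta u)\,\pi'(u)\,du .
\end{equation}

\begin{theorem}\label{thm:kpz}
Let $\eps>0$ and $\alpha=1+\theta$, and let the noise be i.i.d.\ and satisfy $\Tail6$ and $\Tail{8\theta}$. Then $(\beta_N)$ is bounded, and there is a linear centering $c_N(t)=v_Nt$ such that $F_N$ converges in law to $h_\beta$ along every subsequence on which $\beta_N\to\beta$. Moreover, $F_N$ converges to $h_0$ for some centering if and only if $\beta_N\to0$.
\end{theorem}

If $\phi'(u)=o(|u|^\theta)$, then $\beta_N\to0$ by dominated convergence. For $\phi(u)=|u|^{1+\theta}$, integration by parts gives $\beta_N\to4\theta(1+\theta)\E|\mathcal K|^{\theta-1}>0$. So Theorem \ref{thm:main} fails at $\alpha=1+\theta$, and the KPZ equation occurs at every subcritical noise strength. We make no claim about the limit when $\phi\notin C^{1+\theta}$.

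Finally, neither tail condition in Theorem \ref{thm:main}(i) can be weakened.

\begin{theorem}\label{thm:tails}
Let the noise be i.i.d. If $(F_N)$ is tight for some $\phi$ and some centering, then $\Tail6$ holds. If it is tight for $\phi(u)=100u^2\one_{\{|u|>1\}}$ and some centering, then $\Tail{8\theta}$ holds as well.
\end{theorem}

\subsection{Background and related results}

For the directed polymer, $\phi(u)=\beta^{-1}\log\cosh(\beta u/2)$, the noise strength $N^{-1/4}$ leads to the KPZ equation \cite{AKQ}; see also \cite{CSZ}. Dey and Zygouras \cite{DZ} identified the role of the sixth moment for the partition function at one point, and found Gaussian limits at weaker noise. Adhikari and Chatterjee \cite{AC} proved the KPZ limit of \eqref{eq:model} at $\eps=0$ for $C^6$ driving functions and noise with exponential moments. The closest work to ours is that of Liu, Luo, Wu and Zong \cite{LLWZ}. They treat $\eps>0$ by an expansion whose length grows like $1/\eps$, which is the source of the dependence on $\eps$ in their hypotheses.

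After division by $\delta$, the model of Theorem \ref{thm:kpz} is weakly asymmetric in the sense of Hairer and Quastel \cite{HQ}, and \eqref{eq:beta} is the analogue of their coupling constant. For continuum equations with Gaussian noise, their polynomial nonlinearity was replaced by a sufficiently differentiable one in \cite{HX,KZ}. Poisson noise is treated in \cite{KWX}. Gubinelli and Perkowski \cite{GP} allow Lipschitz nonlinearities for a model started from its explicit Gaussian invariant measure. Here the noise law is general, the initial condition is flat, and no invariant measure is used.

Several ingredients of our proof come from elsewhere. Chatterjee \cite{Cha} combined the random walk representation of the response of a monotone surface with variance inequalities. The scheme of fixing means by symmetry and bounding fluctuations by a spectral gap inequality follows \cite{LOTT}. Our deterministic estimate is a lattice version of Young's inequality \cite{You} and of heat kernel bounds for distributional drifts, as in \cite{PvZ}. The stopping time argument in Lemma \ref{lem:lower} is adapted from Mueller \cite{Mue}.

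\subsection{Proof strategy}

The function $g=f_N/\delta$ has noise of order one and a nonlinearity $\Psi$ of size $\lambda\approx\delta^{\alpha-1}$ when $\alpha\le2$. A change in one noise variable spreads like a random walk with drift $b\approx\Psi'(\nabla g)$. If $b$ cancels in space as well as white noise of size $\lambda$ does, then up to time $T$ this walk has the kernel $p$ with relative error about $\lambda T^{1/4}$. At $T=N$ the error is small exactly when $\alpha>1+\theta$. Conversely, bounds on the response give the cancellation of $b$ through the Efron--Stein inequality. We close this loop by induction on time.

The Efron--Stein step needs a derivative of $\Psi'$, so it handles only the low frequencies of $\Psi'$. For the high frequencies we use the noise as a mollifier. In a single row at polylogarithmic distance in the past, the Gaussian tail of $K$ supplies many variables of any prescribed polynomially small influence. Averaging over them removes the corresponding frequency.

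At $\alpha=1+\theta$ these bounds hold on time blocks of length $N^{1-\kappa}$. On each block, a Cole--Hopf transform makes the evolution almost linear in the initial data. The surface is then described by a product of independent positive kernels, which we compare with a polymer.

\subsection{Structure of the paper}

Section \ref{sec:lin} states the response estimate, Theorem \ref{thm:response}, and deduces Theorem \ref{thm:main}. Section \ref{sec:resp} proves that estimate. Theorems \ref{thm:center}, \ref{thm:kpz} and \ref{thm:tails} are proved in Sections \ref{sec:mean}, \ref{sec:kpz} and \ref{sec:tails}. Appendix \ref{app} collects auxiliary lemmas.

\subsection{Notations}

\paragraph{Conventions} Constants $C$, and those implicit in $\lesssim$, do not depend on $N$ or on sites. We write $\|\cdot\|_m$ for the $L^m(\PP)$ norm and put $\ell=\lceil\log N\rceil^6$. An event holds \emph{w.h.p.}\ if its probability tends to $1$. It holds \emph{w.o.p.}\ if its complement has probability $O(N^{-D})$ for every $D$, uniformly in all parameters. Polynomially many such events hold simultaneously w.o.p. We write $A\prec B$ if $|A|\le N^\iota B$ w.o.p.\ for every $\iota>0$. The exponent $D$ is always arbitrarily large.

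\paragraph{Operators} As in \cite{LLWZ},
\[
\A v(t,x)=\tfrac12\big(v(t-1,x-1)+v(t-1,x+1)\big),\qquad \nabla v(t,x)=v(t-1,x-1)-v(t-1,x+1).
\]
We use freely that spatial differences of $p_r$ of order $j\le2$ are bounded by $C(r+1)^{-(j+1)/2}e^{-x^2/(C(r+1))}$. In particular $p\lesssim\Gamma_0$ and $|K|\lesssim\Gamma_1$, where
\[
\Gamma_j(r,x)=(r+1)^{-(j+1)/2}e^{-|x|/\sqrt{r+1}}\,\one_{\{r\ge0\}} .
\]

\paragraph{Geometry} An \emph{interval} is a set of consecutive sites in one row. For functions on an interval $Q$, put $\mu(I)=\sum_{x\in I}\mu(x)$ and
\[
\|\mu\|_Q^-=\sup\Big(\sum_j\mu(I_j)^2\Big)^{1/2},\quad [U]_Q=\sup\Big(\sum_j|U(x_{j+1})-U(x_j)|^2\Big)^{1/2},\quad \|U\|_Q^+=\max_Q|U|+[U]_Q .
\]
The suprema run over disjoint subintervals $I_j$ and over increasing sequences $x_j$ in $Q$. Given a time horizon $T$, a \emph{window} is an interval of diameter at most $2\sqrt T$, and $\|\cdot\|_\pm$ is the maximum of $\|\cdot\|_Q^\pm$ over windows. Dyadic subintervals of a window $Q$ are defined by numbering its sites from the left. Every subinterval is a disjoint union of $O(\log N)$ dyadic ones, so
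\begin{equation}\label{eq:dyadic}
\|\mu\|_Q^-\le\sum_{x\in Q}|\mu(x)|,\qquad (\|\mu\|_Q^-)^2\lesssim\log N\sum_{I\subset Q\text{ dyadic}}\mu(I)^2 .
\end{equation}

\section{Linearization}\label{sec:lin}

\subsection{Truncation and response kernels}

In Sections \ref{sec:lin}--\ref{sec:kpz} we assume $\Tail{8\theta}$ and $\vt:=\min\{\alpha-1,1\}\ge\theta$. Fix an integer $a\ge2$ and let $\DN=\{t\le aN,\ |x|\le a\sqrt N\}$. Heights in $\DN$ depend only on noise with $|x|\le2aN$. We may therefore replace $\Z$ by the circle $\Z/10aN\Z$, on which $|x|$ denotes the distance to $0$. Put $\nu=\theta(1-\theta)/100$ and fix $0<\kappa<\nu/10$. Then $\kappa<\eps$.

Let $\tilde\phi$ be the $C^1$ function that equals $\phi$ on $[-u_0,u_0]$ and is affine on either side. The even function $\Psi(u)=\delta^{-1}\tilde\phi(\delta u)$ satisfies
\begin{equation}\label{eq:Psi}
|\Psi'|\le\tfrac14,\qquad|\Psi'(u)-\Psi'(v)|\le\lambda|u-v|^\vt,\qquad\lambda:=C\delta^\vt .
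\end{equation}
Let $H=\min\{\delta^{-1}N^{-\kappa},N^{1/3}\}$ if $\Tail6$ holds, and $H=\delta^{-1}N^{-\kappa}$ otherwise. Since $\delta^{-8\theta}=N^2$, in both cases
\begin{equation}\label{eq:H}
H\ge N^{1/4},\qquad N^2\,\PP(|\omega(t,x)|>H)\lesssim N^{8\kappa}.
\end{equation}
Put $\tw=\omega\one_{\{|\omega|\le H\}}-e_t$, where the constant $e_t$ makes $\tw(t,x)$ centered. By uniform integrability there is $c_0>0$ such that, for large $N$,
\begin{equation}\label{eq:char}
|\E e^{\mathrm i\tau\tw(t,x)}|\le e^{-c_0\tau^2}\qquad(|\tau|\le c_0).
\end{equation}
Let $g$ and $X$ vanish at time $0$ and solve
\begin{equation}\label{eq:g}
g=\A g+\Psi(\nabla g)+\tw,\qquad X=\A X+\tw .
\end{equation}
The law of $g$ is invariant under spatial translations and reflections. Hence $\bar g(t)=\E g(t,x)$ does not depend on $x$, and $\nabla g(t,x)$ has a symmetric law.

If $g_1,g_2$ solve the nonlinear recursion in \eqref{eq:g}, then wherever their noises agree, their difference solves
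\begin{equation}\label{eq:linear}
v=\A v+b\nabla v,\qquad b=b[g_1,g_2]:=\int_0^1\Psi'\big(\varsigma\nabla g_1+(1-\varsigma)\nabla g_2\big)\,d\varsigma .
\end{equation}
As $|b|\le1/4$, each value of $v$ is a convex combination of two earlier ones. So the recursion preserves order and does not increase the supremum distance between solutions. The \emph{kernel} $q(z;z')$ of a drift $b$ is the solution of $v=\A v+b\nabla v$ started at the time of $z'$ from the indicator of $z'$.

Let $\tw'$ be an independent copy of $\tw$. A superscript $(i)$ means that $\tw_i$ is replaced by $\tw_i'$ at the single site $i$. With $\Delta_i=\tw_i'-\tw_i$ we have
\begin{equation}\label{eq:resample}
g^{(i)}-g=q(\cdot\,;i)\Delta_i,\qquad\text{where $q$ is the kernel of }b[g,g^{(i)}].
\end{equation}
Finally, put
\[
w(r)=\min\{r,r^\vt\},\qquad\mathcal S(g,t)=\lambda^2\max_{Q\text{ window}}\sum_{x\in Q}(1+|\nabla g(t,x)|)^\vt ,
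\]
with $\mathcal S(g,t)=0$ for $t\le0$. The following estimate is proved in Section \ref{sec:resp}.

\begin{theorem}\label{thm:response}
Let $\sqrt N\le T\le aN$, and suppose that for some $c>0$
\begin{equation}\label{eq:eta}
\eta:=\lambda\big(T^{1/4}+H^\vt+H^{1/2}\big)\le N^{-c}.
\end{equation}
Then the following hold at all times up to $T+1$.
\begin{enumerate}
\item[(a)] If $b=\Psi'(\nabla g)$ or $b=b[g,g^{(i)}]$, then $\|b(t)\|_-\prec\eta$, and the kernel of $b$ satisfies
\[
q(z;z')-p(z-z')\prec\eta\,\Gamma_0(z-z'),\qquad\nabla q(z;z')-K(z-z')\prec\eta\,\Gamma_1(z-z').
\]
\item[(b)] $\mathcal S(g,t)\prec\eta$.
\item[(c)] If $|\Theta(u)-\Theta(v)|\le\lambda w(|u-v|)$ for all $u,v$, then $\|\Theta(\nabla g(t))-\E\Theta(\nabla g(t))\|_-\prec\eta$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conc}
In the setting of Theorem \ref{thm:response}, let $m\ge2$ satisfy $\sup_t\|\omega(t,x)\|_m<\infty$, and put $\Omega(z)=\max_i\Gamma_0(z-i)|\tw_i|$. At each site of time at most $T$,
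\begin{gather}
\|\nabla g\|_m\lesssim1,\qquad\|g-\bar g\|_2\lesssim T^{1/4},\qquad\|g-\bar g-X\|_2\prec\eta T^{1/4},\label{eq:mom}\\
\nabla g\prec H,\qquad g-\bar g\prec T^{1/4}+\Omega,\qquad g-\bar g-X\prec\eta(T^{1/4}+\Omega),\label{eq:point}\\
g(t,x)-g(t,x')\prec|x-x'|^{1/2}+\Omega(t,x)+\Omega(t,x').\label{eq:holder}
\end{gather}
\end{corollary}

\begin{proof}
Use \eqref{eq:resample} and Lemma \ref{lem:conc}, with $a_i$ equal to $C\Gamma_1(z-i)$, $C\Gamma_0(z-i)$ and $N^\iota\eta\Gamma_0(z-i)$ respectively. Here $\sum_i\Gamma_1^2\lesssim1$ and $\sum_i\Gamma_0^2\lesssim\sqrt T$. For \eqref{eq:holder}, take the smaller of the bounds coming from $q$ and from $\nabla q$. Then $\sum_ia_i^2\lesssim\sum_{r\ge1}\min\{r^{-1/2},|x-x'|^2r^{-3/2}\}\lesssim|x-x'|$.
\end{proof}

\subsection{Removing the truncation}

\begin{lemma}\label{lem:remove}
Suppose that $\delta\max_{t\le aN,x}|\nabla g(t,x)|\to0$ in probability, and that
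\begin{equation}\label{eq:row}
\E\big(\delta\max_x|\nabla g(t,x)|\big)^\theta\lesssim N^{-5\nu}\qquad(t\le aN).
\end{equation}
Then $\max_{\DN}\big|\delta^{-1}f_N-g-\sum_{s\le t}e_s\big|\to0$ in probability.
\end{lemma}

\begin{proof}
Call $i=(t_i,x_i)$ a \emph{defect} if $t_i\le aN$ and $|\omega_i|>H$. By \eqref{eq:H}, with probability $1-O(N^{16\kappa-2\nu})$ the positions $x_i$ of the defects are at distance at least $N^{1-2\nu}$ from each other and from $0$. By $\Tail{8\theta}$, $\delta\max_i|\omega_i|\to0$ in probability. Put $R=N^{1-3\nu}$ and
\[
B_t=C\big(\delta\max_x|\nabla g(t,x)|+R^{-1}\big)^\theta,\qquad A_t=\sum_{s\le t}\big(R^{-2}+3B_s/R\big).
\]
By \eqref{eq:row}, $\E A_{aN}\to0$. Extend the noise periodically to $\Z$ and define
\[
\psi(t,x)=\sum_{\text{defects }i:\ t_i\le t}|\omega_i|\,e^{A_t-|x-x_i|/R}.
\]
W.h.p.\ we have $\psi\le2\max_i|\omega_i|$ and $\delta|\nabla\psi|\le R^{-1}$ everywhere, and $\psi\le N^{-1}$ on $\DN$.

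On this event, $\Psi(\nabla g\pm\nabla\psi)-\Psi(\nabla g)=\pm b\nabla\psi$ for a function $b$ with $|b|\le\min\{B_t,1/4\}$. Since
\[
\cosh(1/R)+2B_t\sinh(1/R)\le e^{A_t-A_{t-1}},
\]
we get $\psi\ge\A\psi+b\nabla\psi+|\omega|\one_{\{|\omega|>H\}}$. Let $\hat g$ solve the nonlinear recursion in \eqref{eq:g} with noise $\omega-e_t$. The last inequality says that $g+\psi$ is a supersolution and $g-\psi$ a subsolution for $\hat g$, so $|\hat g-g|\le\psi$. In particular, w.h.p.\ $\delta|\nabla\hat g|\le u_0$ up to time $aN$. Then $\tilde\phi$ is evaluated only where it equals $\phi$, and $f_N=\delta(\hat g+\sum_{s\le t}e_s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Take $T=aN$. Since $\vt>\theta$, both $\lambda T^{1/4}$ and $\lambda H^\vt\lesssim N^{-\kappa\vt}$ are polynomially small. So is $\lambda H^{1/2}$, because $H\le N^{1/3}$ in case (i) and $\vt\ge1/2$ in case (ii). Thus \eqref{eq:eta} holds.

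By \eqref{eq:point}, $\delta\nabla g\prec N^{-\kappa}$. By \eqref{eq:mom} with $m=\max\{2,6\theta\}$, the left side of \eqref{eq:row} is $O(\delta^\theta N^{\theta/m})=O(N^{-1/12})$. So Lemma \ref{lem:remove} applies. Choose
\begin{equation}\label{eq:cN}
c_N(t)=\delta\Big(\bar g(t)+\sum_{s\le t}e_s\Big),
\end{equation}
which does not depend on $a$ by finite speed of propagation. As $N^\eps\delta=N^{-1/4}$, it remains to study $N^{-1/4}(g-\bar g)$. Part (ii) follows from the last bound in \eqref{eq:mom} and Lemma \ref{lem:X}. In case (i), the event $\mathcal E$ of Lemma \ref{lem:X} holds w.h.p., and on it $\Omega\lesssim N^{1/4}$ throughout $\DN$. By \eqref{eq:point}, $N^{-1/4}\max_{\DN}|g-\bar g-X|\to0$ in probability, and Lemma \ref{lem:X} gives (i).\qed

\section{Response estimates}\label{sec:resp}

Fix an even Schwartz function $\zeta$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $\zeta_r=r^{-1}\zeta(\cdot/r)$. For $N^{-1}\le\rho\le\ell^{-2}$ we split $\Psi'=G+G^\perp$, where $G=\Psi'*\zeta_\rho$. Both parts are odd, and \eqref{eq:Psi} gives
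\begin{equation}\label{eq:G}
|G^\perp|\lesssim\lambda\rho^\vt,\quad|G'|\lesssim\lambda\rho^{-1},\quad|G''|\lesssim\lambda\rho^{-2},\quad|G(u)-G(v)|\lesssim\lambda\rho^{-1}w(|u-v|).
\end{equation}

\subsection{High frequencies}

Averaging over the last $\ell$ rows of noise improves the first bound in \eqref{eq:G} by almost a factor $\lambda$.

\begin{lemma}\label{lem:smooth}
Let $t>\ell$, and let $g_1,g_2$ solve the nonlinear recursion in \eqref{eq:g} with the same noise $\tw$, from deterministic data at time $t-\ell-1$. Put
\[
V=\varsigma\nabla g_1(t,x)+(1-\varsigma)\nabla g_2(t,x),\qquad\Lambda=1+\max_{j=1,2}\ \max_{|y-x|\le\ell}|\nabla g_j(t-\ell,y)|,
\]
where $\varsigma\in[0,1]$. Then $|\E G^\perp(V)|\lesssim\ell^6\lambda^2\rho^\vt\Lambda^\vt$.
\end{lemma}

\begin{proof}
Write $G^\perp=\sum_rG_r$, where $r$ runs over $2^{-j}\rho$, $j\ge1$, and $G_r=\Psi'*(\zeta_r-\zeta_{2r})$. Then $|G_r|+r|G_r'|\lesssim\lambda r^\vt$. The terms with $r^\vt\le\lambda\rho^\vt$ contribute $O(\lambda^2\rho^\vt)$. Fix one of the other scales, so that $N^{-C}\le r\le\ell^{-2}$.

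As $y$ runs from $\sqrt\ell$ to $\sqrt\ell(\log N)^{2/3}$, the value $K_\ell(y)=2yp_\ell(y)/\ell$ falls from order $\ell^{-1}$ to $O(N^{-D})$. In this range
\[
\frac{K_\ell(y+2)}{K_\ell(y)}=\frac{(y+2)(\ell-y)}{y(\ell+y+2)}=1+O\big((\log N)^{-7/3}\big).
\]
Hence the set $J=\{y:c_0r/8\le K_\ell(x-y)\le c_0r/2\}$ has at least $\log^2N$ elements. Put $U=\sum_{y\in J}K_\ell(x-y)\tw(t-\ell,y)$. Let $V_0$ be the value of $V$ when the noise variables in this sum are set to zero. Then $V_0$ and $U$ are independent.

The Fourier transform of $\zeta_r-\zeta_{2r}$ is supported in $1/(2r)\le|\tau|\le2/r$. There $|\E e^{\mathrm i\tau U}|\le e^{-c\log^2N}$ by \eqref{eq:char}. So the function $u\mapsto\E(\zeta_r-\zeta_{2r})(u+U)$ is uniformly $O(N^{-D})$. It decays rapidly for $|u|>N^C$, because $|U|\le2\ell H$. Its $L^1(\R)$ norm is therefore $O(N^{-D})$ too. Since $\Psi'$ is bounded,
\begin{equation}\label{eq:kill}
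\E G_r(V_0+U)=O(N^{-D}).
\end{equation}

It remains to compare $V$ with $V_0+U$. Let $\Sigma$ be the sum of $|\tw|$ over the cone $\{(s,y):t-\ell\le s<t,\ |y-x|\le t-s\}$. For any solution, with $u_\pm=\nabla g_j(s,y\pm1)$,
\begin{equation}\label{eq:gradrec}
\nabla g_j(s+1,y)=\tfrac12(u_-+u_+)+\Psi(u_-)-\Psi(u_+)+\tw(s,y-1)-\tw(s,y+1).
\end{equation}
Apart from the noise, this is a convex combination of $u_-$ and $u_+$. So gradients in the cone are at most $\Lambda+\Sigma$, with or without the noise in $J$. The drift \eqref{eq:linear} between these two versions of $g_j$ is thus bounded there by $B=\lambda\Lambda^\vt(1+\Sigma)$. Its kernel is a sum over paths of products of factors $\frac12\pm b$. If $\ell B\le1$, it follows that $|q-p|\lesssim\ell Bp$ in the cone. As $2p_\ell\le\ell K_\ell$ at the points $x-y$, $y\in J$, we get $|V-V_0-U|\lesssim\ell^2Br\Sigma$. Therefore
\[
|G_r(V)-G_r(V_0+U)|\lesssim\lambda r^\vt\ell^2B(1+\Sigma).
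\]
This bound is trivially true when $\ell B>1$ as well. Take expectations, use $\E(1+\Sigma)^2\lesssim\ell^4$ and \eqref{eq:kill}, and sum over $r$.
\end{proof}

Define $b^\perp[g_1,g_2]$ as in \eqref{eq:linear}, with $G^\perp$ in place of $\Psi'$.

\begin{lemma}\label{lem:high}
Let $t\le T+1$, and let $g_2=g$ or $g_2=g^{(i)}$. Then w.o.p.
\begin{equation}\label{eq:high}
\|b^\perp[g,g_2](t)\|_-\le\ell^C\rho^\vt\big(\lambda T^{1/4}+\mathcal S(g,t-\ell)+\mathcal S(g_2,t-\ell)\big).
\end{equation}
For $t>\ell$, the same holds when $g_2$ has noise $\tw$ and arbitrary deterministic initial data.
\end{lemma}

\begin{proof}
Condition on both copies of the noise up to time $t-\ell-1$. If $g_2=g^{(i)}$, discard the $O(\ell)$ positions $x$ whose backward cone of depth $\ell$ contains $i$. They contribute $O(\ell\lambda\rho^\vt)$. The remaining variables $b^\perp(t,x)$ are bounded by $C\lambda\rho^\vt$, and each depends only on the noise in its own cone. On a window they split into $\ell+1$ independent families. By Hoeffding's inequality, their centered sum over any subinterval $I$ is w.o.p.\ at most $\ell\lambda\rho^\vt|I|^{1/2}$. By \eqref{eq:dyadic} this gives the first term in \eqref{eq:high}.

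For $t>\ell$, Lemma \ref{lem:smooth} bounds the conditional means, and summing their absolute values over a window gives the other two terms. For $t\le\ell$, the remaining variables equal $G^\perp(\nabla g(t,x))$ and have mean zero by symmetry.
\end{proof}

\subsection{Proof of Theorem \ref{thm:response}}

Take $\rho=\ell^{-2}$. Fix $0<\iota<c/2$ and put $\bar\eta=N^\iota\eta\le N^{-c/2}$. For a window $Q$, let $Y_{t,Q}$ be the Euclidean vector with coordinates
\[
\sum_{x\in I}G(\nabla g(t,x))\quad(I\subset Q\text{ dyadic})\qquad\text{and}\qquad\lambda^2\sum_{x\in Q}(1+|\nabla g(t,x)|)^\vt .
\]
Put $\Phi_t=\max_{1\le s\le t}\max_Q|Y_{s,Q}|$ and $\Phi_0=0$. By \eqref{eq:dyadic},
\begin{equation}\label{eq:Phi}
\|G(\nabla g(t))\|_-\le\ell\,\Phi_t,\qquad\mathcal S(g,t)\le\Phi_t .
\end{equation}
All these quantities are deterministically bounded by a power of $N$.

For $i=(t-r,y)$ with $r\ge1$, define
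\[
d_i(t,Q)=\sqrt r\;w(|\Delta_i|/r)\,e^{-\vt\dist(y,Q)/(2\sqrt T)},
\]
and set $d_i(t,Q)=0$ for later sites. Distinguishing $r\ge|\Delta_i|$ from $r<|\Delta_i|$ shows that $d_i\lesssim H^{1/2}+H^\vt$. From $w(u)\le u$ we get $\sum_i\E d_i^2\lesssim\sqrt T\log N$. The $d_i$ are independent, so Bernstein's inequality gives, w.o.p.,
\begin{equation}\label{eq:di}
\lambda^2\sum_id_i(t,Q)^2\le\ell\eta^2 .
\end{equation}
Let $\mathcal H$ be the event that \eqref{eq:di} and \eqref{eq:high} hold for all $t\le T+1$, all $Q$, and all $g_2\in\{g,g^{(i)}\}$. It holds w.o.p.

Let $C_0=1+\sup|K|/\Gamma_1$. We say that $i$ is \emph{controlled up to time $t$} if
\[
|\nabla g^{(i)}(z)-\nabla g(z)|\le C_0|\Delta_i|\Gamma_1(z-i)\qquad\text{for all $z$ of time at most $t$.}
\]
In that case, the inequality $w(ue^{-v})\le w(u)e^{-\vt v}$ for $v\ge0$ and \eqref{eq:G} give, for $s\le t$,
\begin{equation}\label{eq:incr}
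\sum_{x\in Q}w\big(|\nabla g^{(i)}-\nabla g|(s,x)\big)\lesssim d_i(s,Q),\qquad|Y_{s,Q}-Y^{(i)}_{s,Q}|\le\ell^C\lambda\,d_i(s,Q).
\end{equation}

\textbf{Step 1: A deterministic implication.} We claim that on $\mathcal H$, if $\min\{\Phi_{t-1},\Phi^{(i)}_{t-1}\}\le3\bar\eta$, then $i$ is controlled up to time $t$, and $\|b[g,g^{(i)}](s)\|_-\le\ell^C\bar\eta$ for $s<t$.

Every site is controlled up to time $1$. Suppose that $i$ is controlled up to a time $s<t$. By \eqref{eq:incr} and \eqref{eq:di}, $|\Phi_s-\Phi_s^{(i)}|\le\ell^C\eta$, so both are at most $4\bar\eta$. Up to time $s$, the function $(b-b^\perp)[g,g^{(i)}]$ differs from $G(\nabla g)$ by at most $\ell^C\eta$ in absolute sum over each window, again by \eqref{eq:incr}. Together with \eqref{eq:Phi} and \eqref{eq:high}, this gives $\|b[g,g^{(i)}]\|_-\le\ell^C\bar\eta$ up to time $s$. Lemma \ref{lem:kernel} and \eqref{eq:resample} now show that $i$ is controlled up to time $s+1$. This proves the claim.

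Next we show by induction on $t\le T+1$ that, for a large fixed $D$ and all large $N$,
\begin{equation}\label{eq:ind}
\PP(\Phi_t>\bar\eta)\le N^{-D}.
\end{equation}
Assume this at time $t-1$. None of the constants below depends on $t$.

\textbf{Step 2: The mean of $\Phi_t$.} Outside an event of probability $2N^{-D}$, the event $\mathcal H$ holds and all sites are controlled up to time $t$. Let $s\le t$, let $m=\max\{2,6/\iota\}$, and take $D$ large in terms of $m$. The inequality \eqref{eq:ESvec} gives $\E|\nabla g(s,x)|^2\lesssim1$. By symmetry $\E G(\nabla g)=0$, so $|\E Y_{s,Q}|\lesssim\lambda^2\sqrt T\le\eta$. Then \eqref{eq:ESvec}, \eqref{eq:incr} and \eqref{eq:di} give $\big\||Y_{s,Q}|\big\|_m\le\ell^C\eta$. There are at most $N^3$ pairs $(s,Q)$, so
\[
\E\Phi_t\le N^{3/m}\ell^C\eta\le\bar\eta/2 .
\]

\textbf{Step 3: The upper tail of $\Phi_t$.} Let $\tilde\Phi=\min\{\Phi_t,2\bar\eta\}$. We claim that on all of $\mathcal H$,
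\begin{equation}\label{eq:Vplus}
\sum_i(\tilde\Phi-\tilde\Phi^{(i)})_+^2\le\ell^C\eta^2 .
\end{equation}
Suppose that the term of some site $j$ is nonzero. Then $\Phi^{(j)}_t<2\bar\eta$, so $j$ is controlled up to time $t$ by Step 1, and $\Phi_t\le3\bar\eta$ by \eqref{eq:incr}. By Step 1 again, every site is controlled up to time $t$. If $(s,Q)$ attains the maximum in $\Phi_t$, then $(\tilde\Phi-\tilde\Phi^{(i)})_+\le|Y_{s,Q}-Y^{(i)}_{s,Q}|$ for all $i$. Now \eqref{eq:Vplus} follows from \eqref{eq:incr} and \eqref{eq:di}.

The event $\mathcal H$ holds w.o.p.\ regardless of the induction hypothesis. So \eqref{eq:ES} gives $\|(\tilde\Phi-\E\tilde\Phi)_+\|_{m'}\lesssim\ell^C\eta$ for every fixed $m'$. By Step 2 and Markov's inequality, $\PP(\Phi_t>\bar\eta)\lesssim(\ell^CN^{-\iota})^{m'}$. Taking $m'>D/\iota$ proves \eqref{eq:ind} at time $t$.

Since $D$ and $\iota$ were arbitrary, $\Phi_{T+1}\prec\eta$, which gives (b). Part (a) follows from the proof of Step 1, from \eqref{eq:Phi} and \eqref{eq:high}, and from Lemma \ref{lem:kernel}. For (c), all sites are controlled w.o.p., so the vector of dyadic sums of $\Theta(\nabla g(t))$ obeys the second bound in \eqref{eq:incr}. Apply \eqref{eq:ESvec} with arbitrary $m$, and then \eqref{eq:dyadic}.\qed

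\section{Expectation of the height function}\label{sec:mean}

\begin{proof}[Proof of Theorem \ref{thm:center}]
We evaluate \eqref{eq:cN}, using Corollary \ref{cor:conc} with $T=aN$. Put $\sigma=\beta\delta$ and
\[
\Psi_1(u)=\big(\Psi(u)-\sigma^{-1}\log\cosh(\sigma u/2)\big)\one_{\{\delta|u|\le N^{-\kappa/2}\}},
\]
where the logarithmic term is omitted if $\beta=0$. By \eqref{eq:point}, the indicator equals $1$ at $u=\nabla g$ w.o.p. Where it equals $1$, the relations \eqref{eq:germ}, $1+3\theta<4$ and $\delta^{3\theta}=N^{-3/4}$ give, uniformly,
\[
\Psi_1(u)=N^{-3/4}(\gamma+o(1))|u|^{1+3\theta}.
\]
Let $k_t=\E|\nabla g(t,x)|^{1+3\theta}$, which is bounded by \eqref{eq:mom}. We claim that, uniformly for $t\le aN$,
\begin{equation}\label{eq:meanexp}
\bar g(t)=\Big(\frac\sigma2\mu_2+\frac{\sigma^2}6\mu_3\Big)t+\gamma N^{-3/4}\sum_{s\le t}k_s+o(N^{1/4}).
\end{equation}
For $\beta=0$ this follows from $\bar g(t)-\bar g(t-1)=\E\Psi(\nabla g(t,x))$.

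Let $\beta\ne0$. Put $U=e^{\sigma(g-\bar g)}$ where $|\sigma(g-\bar g)|\le N^{-\kappa/2}$, and $U=1$ elsewhere. By \eqref{eq:point} the first case occurs w.o.p. Exponentiating \eqref{eq:g}, we find that w.o.p.
\[
e^{\sigma(\bar g(t)-\bar g(t-1))}\,U=e^{\sigma\tw}\,e^{\sigma\Psi_1(\nabla g)}\,\A U .
\]
Every factor is deterministically $1+o(1)$, and $\tw(t,x)$ is independent of the last two. Taking expectations and then logarithms gives
\[
\sigma\big(\bar g(t)-\bar g(t-1)\big)+\log\frac{\E U(t)}{\E U(t-1)}=\log\E e^{\sigma\tw(t,x)}+\sigma N^{-3/4}(\gamma k_t+o(1)).
\]
By \eqref{eq:mom}, $\log\E U(t)=O(\sigma^2\sqrt N)=o(\sigma N^{1/4})$. By $\Tail6$, $\E\tw^j=\mu_j+O(H^{j-6})$ for $j=2,3$, and $\E\tw^4\lesssim1$. Since $H\ge N^{1/4}$ and $\sigma=o(N^{-1/4})$,
\[
\sigma^{-1}\log\E e^{\sigma\tw}=\frac\sigma2\mu_2+\frac{\sigma^2}6\mu_3+o(N^{-3/4}).
\]
Summing over time proves \eqref{eq:meanexp}.

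Also $|e_t|\lesssim H^{-5}\le N^{-5/4}$. So the centering \eqref{eq:cN} and that of Theorem \ref{thm:center} give fields that differ by $\gamma N^{-1}\sum_{s\le Nt}k_s+o(1)$. For $s\ge2$, the gradient $\nabla g(s,x)$ is $\tw(s-1,x-1)$ plus an independent centered variable. By Jensen's inequality, $k_s$ is therefore bounded away from $0$. The result now follows from Theorem \ref{thm:main}(i).
\end{proof}

\section{Proof of Theorem \ref{thm:kpz}}\label{sec:kpz}

Now $\vt=\theta$ and $\lambda=CN^{-1/4}$. The sequence $(\beta_N)$ is bounded by Lemma \ref{lem:density}. If $|\beta_N|<N^{-1}$, we replace $\beta_N$ by $N^{-1}$, which changes no limit. Put $\sigma=N^{-1/4}\beta_N$. Throughout, $\kappa$ is small in terms of $\theta$, and the constant in an exponent $C\kappa$ is absolute.

Take an even $T\asymp N^{1-\kappa}$, and put $t_k=kT$ and $n=\lfloor aN/T\rfloor$. Then \eqref{eq:eta} holds, with $\eta\lesssim N^{-\kappa\theta/4}$. Let $g_k,X_k,\Omega_k$ denote $g,X,\Omega$ restarted from zero at time $t_k$. Theorem \ref{thm:response} and Corollary \ref{cor:conc} apply to them on the $k$-th \emph{block} $t_k<t\le t_{k+1}$. Bounding a maximum by a sum gives $\E\max_x\Omega_k(t,x)^5\lesssim N$. Together with \eqref{eq:point}, this yields
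\begin{equation}\label{eq:blocksup}
\E\max_x|g_k(t,x)-\bar g(t-t_k)|\prec T^{1/4},\qquad\max_{k\le n,\,x}\Omega_k(t_{k+1},x)\le N^{2/9}\ \text{ w.h.p.}
\end{equation}

By the comparison principle, the spatial oscillation of $g-g_k$ in the $k$-th block is at most $\sum_{j<n}\osc g_j(t_{j+1})$. This sum has mean at most $N^{1/4+\kappa}$. So the left side of \eqref{eq:row} is $O(N^{-(1-\theta)/4+\kappa})$. Since $\delta\nabla g_k\prec N^{-\kappa}$ and $\kappa<\eps$, also $\delta\max|\nabla g|\to0$ in probability. Thus Lemma \ref{lem:remove} applies, and it suffices to study $N^{-1/4}g$.

\subsection{The Cole--Hopf transform on one block}

Use the splitting $\Psi'=G+G^\perp$ with $\rho=N^{-\theta/120}$, and let $t_*=\lceil N^{\theta/10}\rceil$.

\begin{lemma}\label{lem:coupling}
For $t_*<t\le T$, we have $\E G'(\nabla g(t,x))-\sigma/4\prec\lambda\rho^\theta$.
\end{lemma}

\begin{proof}
By Duhamel's formula,
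\[
\nabla g(t)=p_{t_*-1}*\nabla g(t-t_*+1)+\sum_{1\le r<t_*}K_r*\big(\tw+\Psi(\nabla g)\big)(t-r).
\]
The first term is centered. By Theorem \ref{thm:response}(a) and Lemma \ref{lem:conc}, its variance is at most
\[
C\sum_{r\le T}\sum_y\big(p_{t_*-1}*\Gamma_1(r,\cdot)\big)(y)^2\lesssim t_*^{-1/2}\log N .
\]
By \eqref{eq:mom}, the terms with $\Psi$ have total $L^1$ norm $O(\lambda\sqrt{t_*})$. The terms with $\tw$ sum to a copy of $\mathcal K$, up to an $L^2$ error $O(t_*^{-1/4}+H^{-2})$. Hence \eqref{eq:G} gives
\[
\E G'(\nabla g(t,x))-\E G'(\mathcal K)\prec\lambda\rho^{-2}t_*^{-1/4}\le\lambda\rho .
\]
Finally, $\E G'(\mathcal K)=-\int G\pi'=-\int\Psi'\pi'+O(\lambda\rho^\theta)$. By \eqref{eq:beta} and Lemma \ref{lem:density}, $-\int\Psi'\pi'=\sigma/4+O(N^{-3/4})$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $v_0$ be deterministic, with $N^{-\kappa}\le v_0\le N^\kappa$ and
\[
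\|v_0(\cdot-1)-v_0(\cdot+1)\|_+\le\mathsf u:=|\sigma|N^{-1/4+21\kappa}.
\]
Let $g^*$ solve the nonlinear recursion in \eqref{eq:g} from the data $\sigma^{-1}\log v_0$. Let $\bar v$ solve $\bar v=\A\bar v+b\nabla\bar v$ from the data $v_0$, where $b=\Psi'(\nabla g)$. Then w.o.p., uniformly in $v_0$,
\[
\max_{t\le T,\,x}\big|g^*-g-\sigma^{-1}\log\bar v\big|\le N^{1/4-3\kappa}.
\]
\end{proposition}

\begin{proof}
Put $v=e^{\sigma(g^*-g)}$, $u=\nabla g^*-\nabla g$ and $b^*=b[g,g^*]$. By the comparison principle, $v$ and $\bar v$ take values in $[N^{-\kappa},N^\kappa]$. Exponentiating \eqref{eq:linear} gives $v=\A v+\hat b\nabla v$, where for $|u|\le1$
\begin{equation}\label{eq:bhat}
\hat b=\frac{e^{\sigma b^*u}-\cosh(\sigma u/2)}{2\sinh(\sigma u/2)}=b^*-\frac\sigma8u+O\big(\lambda^2|u|(1+|\nabla g|)^\theta\big).
\end{equation}

We prove by induction that $\|\nabla v(s)\|_+\le2\mathsf u$. This holds for $s=1$. Assume it for $s\le t$, where $t\le T$. With $v_\pm=v(s-1,x\pm1)$,
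\[
u(s,x)=\sigma^{-1}\nabla v(s,x)\int_0^1\frac{d\varsigma}{\varsigma v_-+(1-\varsigma)v_+}.
\]
The norm $\|\cdot\|_+$ is submultiplicative, and $[v_\pm]_Q\lesssim\sqrt T\mathsf u\le N^{C\kappa}$ on windows. Hence $\|u(s)\|_+\le N^{-1/4+C\kappa}$.

For $s\le t_*$ we use only the pointwise bound $|\hat b-b|\lesssim\lambda|u|^\theta\le\lambda N^{-\theta/4+C\kappa}$. For $s>t_*$, Taylor's formula for $G$ and \eqref{eq:bhat} give
\begin{align*}
\hat b-b={}&b^\perp[g,g^*]-b^\perp[g,g]+\tfrac12\big(G'(\nabla g)-\E G'(\nabla g)\big)u+\tfrac12\big(\E G'(\nabla g)-\tfrac\sigma4\big)u\\
&+O\big(\lambda\rho^{-2}u^2+\lambda^2|u|(1+|\nabla g|)^\theta\big).
\end{align*}
We bound each term in $\|\cdot\|_-$. The two $b^\perp$ terms are $\prec\rho^\theta$, by Lemma \ref{lem:high} and Theorem \ref{thm:response}(b), since $\mathcal S(g^*,s-\ell)\le2\mathcal S(g,s-\ell)$. The next term is $\prec\rho^{-2}\|u\|_+$, by Theorem \ref{thm:response}(c) and \eqref{eq:young}. For the others we sum absolute values over a window. By Lemma \ref{lem:coupling} and Theorem \ref{thm:response}(b), they are $\prec N^{C\kappa}(\rho^\theta+\rho^{-2}N^{-1/4})$. So, on a single event that holds w.o.p., the induction hypothesis implies
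\[
\|(\hat b-b)(s)\|_-\le\rho^\theta N^{C\kappa}\qquad(t_*<s\le t).
\]

The difference $d=v-\bar v$ satisfies
\begin{equation}\label{eq:d}
d(t)=\sum_{1\le s\le t}p_{t-s}*\big(b\nabla d+(\hat b-b)\nabla v\big)(s).
\end{equation}
Take the gradient, and apply Lemma \ref{lem:young} together with $\|b\|_-\prec\eta$. For $(\hat b-b)\nabla v$ at times $s\le t_*$, use instead $\|K_r*\mu\|_+\lesssim T^{1/4}\max|\mu|$ and $t_*N^{-\theta/4}\le\rho^\theta$. We obtain
\[
\max_{s\le t+1}\|\nabla d(s)\|_+\le o(1)\max_{s\le t}\|\nabla d(s)\|_++\rho^\theta N^{C\kappa}\mathsf u .
\]
In the same way $\|\nabla\bar v(s)\|_+\le(1+o(1))\mathsf u$. For small $\kappa$ we have $\rho^\theta N^{C\kappa}\to0$, so the induction closes.

Returning to \eqref{eq:d} and using Lemma \ref{lem:young} for $p_r$, we get $|d|\le\sqrt T\rho^\theta N^{C\kappa}\mathsf u$. Hence $|\sigma^{-1}\log(v/\bar v)|\le N^{1/4-\theta^2/120+C\kappa}\le N^{1/4-3\kappa}$.
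\end{proof}

\subsection{A product of independent kernels}

Let $\cw$ be $\omega\one_{\{|\omega|\le N^{1/5}\}}$ minus its mean. It is a function of $\tw$. Let $q_k(x,y)$ be the kernel of the drift $\Psi'(\nabla g_k)$ from $(t_k,y)$ to $(t_{k+1},x)$. Define
\[
\chi_k(x)=g_k(t_{k+1},x)-\bar g(T),\qquad L_k(x,y)=\sum_{t_k<s\le t_{k+1}}\sum_{y'}p_{t_{k+1}-s}(x-y')\,\cw(s,y')\,p_{s-t_k}(y'-y).
\]
Then $\check X_k:=L_k\one$ is $X_k(t_{k+1})$ with noise $\cw$. Put $\eta_1=N^{-\kappa\theta/5}$. Lemma \ref{lem:conc} gives $\check X_k\prec T^{1/4}$. Applied to the noise $\tw-\cw$, whose variance is $O(N^{-4/5})$, it gives $X_k(t_{k+1})-\check X_k\prec N^{1/5}+\Omega_k$. By \eqref{eq:point}, \eqref{eq:holder} and \eqref{eq:blocksup}, it follows that w.h.p., for all $k\le n$ and all $x,x'$,
\begin{equation}\label{eq:chi}
|\chi_k-\check X_k|\le\eta_1T^{1/4},\qquad|\chi_k(x)-\chi_k(x')|\le N^\kappa\big(|x-x'|^{1/2}+N^{2/9}\big).
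\end{equation}

To have bounds in every $L^m$, we modify $\chi_k$ and $q_k$ on rare events. Let $\mathcal G_k$ be the event that $|\sigma\check X_k(x)|\le\eta_1$ and $|q_k(x,y)-p_T(x-y)|\le\eta_1\Gamma_0(T,x-y)$ for all $x,y$. It holds w.o.p. On $\mathcal G_k$, let $\hat q_k=q_k$, and let $\hat\chi_k(x)$ be the number closest to $\chi_k(x)$ among those within $\eta_1T^{1/4}$ of $\check X_k(x)$. Off $\mathcal G_k$, let $\hat q_k=p_T$ and $\hat\chi_k=0$. W.h.p.\ nothing has been changed.

Let $P$ be convolution with $p_{r_1}$, where $r_1\asymp N^{1-20\kappa}$ is even. Put $\mathfrak n=\E e^{\sigma\hat\chi_k(x)}$ and
\[
M_k(x,y)=\mathfrak n^{-1}e^{\sigma\hat\chi_k(x)}(\hat q_kP)(x,y),\qquad Z_0=\one,\qquad Z_{k+1}=M_kZ_k .
\]
The kernels $M_k$ are nonnegative and i.i.d., and their law is invariant under translations and reflections. They satisfy $\E M_k\one=\one$ and $M_k\one\ge\frac12$.

We compare $Z_k$ with the polymer partition function defined by $\mathsf Z=(1+\sigma\cw)\A\mathsf Z$ and $\mathsf Z(0,\cdot)=1$. Equivalently,
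\begin{equation}\label{eq:poly}
\mathsf Z(z)=1+\sigma\sum_ip(z-i)\,\cw_i\,\A\mathsf Z(i).
\end{equation}
Fix $m\ge4$. If each $Y_i$ depends only on noise at times before that of $i$, the Burkholder--Rosenthal inequality gives
\begin{equation}\label{eq:BR}
\Big\|\sum_ia_iY_i\cw_i\Big\|_m\lesssim\Big(\sum_ia_i^2\|Y_i\|_m^2\Big)^{1/2}+N^{1/5}\Big(\sum_i|a_i|^m\|Y_i\|_m^m\Big)^{1/m}.
\end{equation}
We have $\sum_yp_r(y)^2\lesssim(r+1)^{-1/2}$ and $\sum_{r,y}p_r(y)^m\lesssim1$. So \eqref{eq:BR} and Gronwall's lemma with the kernel $r^{-1/2}$ give $\|\mathsf Z\|_m\lesssim1$ up to time $aN$. Write $d(z,z')=|t-t'|^{1/2}+|x-x'|$. A second use of \eqref{eq:BR}, together with \eqref{eq:pincr}, gives for $s$ in the $k$-th block
\begin{equation}\label{eq:polyreg}
\|\mathsf Z(z)-\mathsf Z(z')\|_m\lesssim|\sigma|\big(d(z,z')^{1/2}+N^{1/5}\big),\qquad\|\A\mathsf Z(s)-p_{s-t_k}*\mathsf Z(t_k)\|_m\lesssim|\sigma|T^{1/4}.
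\end{equation}

By Kolmogorov's criterion, the fields $\mathsf Y_N(t,x)=\beta_N^{-1}(\mathsf Z(Nt,\sqrt Nx)-1)$ are tight. To identify their limit we use the invariance principle for polynomial chaos \cite[Theorem 2.3 and Section 3.2]{CSZ}; see also \cite{AKQ}. It applies to i.i.d.\ centered weights whose variance tends to $\mu_2$ and whose squares are uniformly integrable. It shows that the terms of the expansion of \eqref{eq:poly} in powers of $\beta_N$ converge, jointly at finitely many points, to the corresponding Wiener--It\^o integrals for $\mathcal Z$. The tails of this expansion are uniformly small in $L^2$. Hence, along a subsequence with $\beta_N\to\beta$,
\begin{equation}\label{eq:polylimit}
\mathsf Y_N\to(\mathcal Z-1)/\beta\quad\text{if }\beta\ne0,\qquad\mathsf Y_N\to h_0\quad\text{if }\beta=0,\qquad\text{in law.}
\end{equation}

\begin{proposition}\label{prop:product}
For every fixed $m\ge4$ and all $k\le n$, $\|Z_k(x)-\mathsf Z(t_k,x)\|_m\lesssim\ell\eta_1|\beta_N|$.
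\end{proposition}

\begin{proof}
Put $E_k=M_k-p_T-\sigma L_k$ and $\bar E=\E E_k$. We need three properties of these kernels.

\emph{Size.} By \eqref{eq:BR} and the Gaussian bounds, $\|L_k(x,y)\|_m\lesssim T^{1/4}\Gamma_0(T,x-y)$. Also $|p_{T+r_1}-p_T|\lesssim(r_1/T)\Gamma_0(T,\cdot)$. On $\mathcal G_k$,
\[
e^{\sigma\hat\chi_k}=1+\sigma\check X_k+O\big(\eta_1|\sigma|(T^{1/4}+|\check X_k|)\big),
\]
so that $\mathfrak n=1+O(\eta_1|\sigma|T^{1/4})$. It follows that
\begin{equation}\label{eq:E}
\|E_k(x,y)\|_m\lesssim\eta_1\Gamma_0(T,x-y),\qquad\|E_k\one(x)\|_m\lesssim\eta_1|\sigma|T^{1/4}.
\end{equation}

\emph{Symmetry.} The mean $\bar E$ is an even convolution kernel of total mass zero. The bound on second differences of $p$ therefore gives
\begin{equation}\label{eq:Ebar}
\sum_x|p_{jT}*\bar E(x)|\lesssim\frac{\eta_1}{j+1}\qquad(0\le j\le n).
\end{equation}

\emph{Locality.} Up to $O(N^{-D})$ in $L^m$, the row $E_k(x,\cdot)$ is a function of the noise of the block within distance $\ell\sqrt T$ of $x$. To see this, resample one site farther away. W.o.p.\ $\mathcal G_k$ holds before and after. By Theorem \ref{thm:response}(a), the change is w.o.p.\ $O(N^{-D})$ in $\hat\chi_k(x)$, in $L_k(x,\cdot)$, and in the drift within distance $\ell\sqrt T/2$ of $x$. The kernels $q,q'$ of two drifts $b,b'$ satisfy
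\[
(q-q')(z;z')=\sum_{z''}q(z;z'')(b-b')(z'')\nabla q'(z'';z').
\]
For $z=(t_{k+1},x)$, we have $q(z;z'')=O(N^{-D})$ at the more distant sites $z''$. So $q_k(x,\cdot)$ also changes by $O(N^{-D})$. Locality follows from \eqref{eq:ESvec}, applied conditionally on the nearby noise.

For a random function $Y$ on one row, let
\[
\|Y\|_\star=\sup_x\|Y(x)\|_m+N^{1/4}\sup_{x,x'}\frac{\|Y(x)-Y(x')\|_m}{(|x-x'|+\sqrt T)^{1/2}},\qquad\mathcal N=|\beta_N|+\max_{k\le n}\|Z_k-1\|_\star<\infty .
\]
Write $E_kZ_k(x)=Z_k(x)E_k\one(x)+\sum_yE_k(x,y)(Z_k(y)-Z_k(x))$. Since $E_k$ and $Z_k$ are independent, \eqref{eq:E} shows that the martingale differences $D_k=(E_k-\bar E)Z_k$ satisfy
\[
\|D_k(x)\|_m\lesssim\mathsf a:=\eta_1(T/N)^{1/4}\mathcal N .
\]
Split the row into $O(\ell\sqrt T)$ classes of points at mutual distance more than $2\ell\sqrt T$. By locality and the Marcinkiewicz--Zygmund inequality, applied in each class given $Z_k$, any deterministic weight $\psi$ satisfies
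\[
\Big\|\sum_x\psi(x)D_k(x)\Big\|_m^2\lesssim\mathsf a^2\ell\sqrt T\sum_x\psi(x)^2 .
\]
Let $\mathcal R_j=\sum_{k<j}p_{t_j-t_{k+1}}*E_kZ_k$. For its martingale part we use Burkholder's inequality in $k$. The term $k=j-1$ is bounded by $\mathsf a$. For the others we use the last display and
\[
\sum_{r=1}^n\sum_yp_{rT}(y)^2\lesssim\frac{\sqrt N}T,\qquad\sum_{r=1}^n\sum_y\big(p_{rT}(x-y)-p_{rT}(x'-y)\big)^2\lesssim\frac{|x-x'|}T .
\]
For the part $\bar EZ_k=\bar E(Z_k-1)$ we use \eqref{eq:Ebar}. Altogether,
\begin{equation}\label{eq:R}
\|\mathcal R_j\|_\star\lesssim\ell\eta_1\mathcal N .
\end{equation}

Now iterate $Z_{k+1}=p_T*Z_k+\sigma L_kZ_k+E_kZ_k$ and subtract \eqref{eq:poly}. The difference $U_j=Z_j-\mathsf Z(t_j)$ satisfies
\[
U_j(x)=\mathcal R_j(x)+\sigma\sum_{k<j}\ \sum_{t_k<s\le t_{k+1}}\sum_yp_{t_j-s}(x-y)\,\cw(s,y)\big(p_{s-t_k}*Z_k-\A\mathsf Z(s)\big)(y).
\]
Let $y_j=\max_{k\le j}\sup_x\|U_k(x)\|_m^2$. By \eqref{eq:polyreg}, the last bracket has $L^m$ norm at most $\sqrt{y_k}+C|\sigma|T^{1/4}$, and $|\sigma|T^{1/4}\lesssim\eta_1\mathcal N$. So \eqref{eq:BR} and \eqref{eq:R} give
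\[
y_j\lesssim(\ell\eta_1\mathcal N)^2+n^{-1/2}\sum_{k<j}(j-k)^{-1/2}y_k .
\]
By Gronwall's lemma, $y_n\lesssim(\ell\eta_1\mathcal N)^2$. Applying \eqref{eq:BR} and \eqref{eq:pincr} to increments in the same formula then gives $\|U_j\|_\star\lesssim\ell\eta_1\mathcal N$. By \eqref{eq:polyreg}, $\|\mathsf Z(t_j)-1\|_\star\lesssim|\beta_N|$. Thus $\mathcal N\lesssim|\beta_N|+\ell\eta_1\mathcal N$, so $\mathcal N\lesssim|\beta_N|$, and the proposition follows.
\end{proof}

\begin{lemma}\label{lem:lower}
W.o.p., $N^{-\kappa}\le Z_k\le N^\kappa$ and $|Z_k-1|\le|\sigma|N^{1/4+\kappa}$ for all $k\le n$.
\end{lemma}

\begin{proof}
The upper bounds follow from $\|Z_k(x)-1\|_m\lesssim|\beta_N|$ for all $m$. For the lower bound, fix $k$ and $x$, and extend the i.i.d.\ sequence $(M_j)$ to negative indices. Then $W_j=(M_{k-1}\cdots M_{k-j}\one)(x)$ is a martingale with $W_0=1$, $W_k=Z_k(x)$ and $W_{j+1}\ge W_j/2$. Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $j>\tau_i$ with $W_j\le W_{\tau_i}/2$. Up to time $\tau_i$ we have $W_j\ge4^{-i}$.

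Given the past at $\tau_i<\infty$, the ratio $W_{\tau_i+j}/W_{\tau_i}$ is an average of the values of an independent copy of $Z_j$. By Proposition \ref{prop:product} and \eqref{eq:polyreg}, $\|Z_j(y)-1\|_2^2\lesssim(j/n)^{1/2}+\ell^2\eta_1^2$. Let $J=\lfloor\kappa\log N/\log4\rfloor$. By Doob's inequality, the conditional probability that $\tau_{i+1}-\tau_i\le2n/J$ is $O(J^{-1/2})$. If $Z_k(x)<N^{-\kappa}$, then $\tau_J\le n$, so at least $J/2$ of the first $J$ gaps are that short. This has probability at most $2^J(CJ^{-1/2})^{J/2}=O(N^{-D})$.
\end{proof}

\subsection{Gluing the blocks}

We work on the intersection of the events above, which holds w.h.p. By Lemma \ref{lem:lower} and the bounds on differences of $p_{r_1}$, the gradient of $v_0=PZ_k$ has $\|\cdot\|_+$ norm at most
\[
C|\sigma|N^{1/4+\kappa}\big(r_1^{-1/2}+\sqrt T/r_1\big)\le\mathsf u .
\]
Since $PZ_k$ is independent of the $k$-th block, we may assume that the conclusion of Proposition \ref{prop:block} holds on that block with this $v_0$, for all $k\le n$.

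Next we check that $P$ changes $\log Z_k$ very little. We have $Z_{k+1}=\mathfrak n^{-1}e^{\sigma\chi_k}q_kPZ_k$. The last factor is at least $N^{-\kappa}$. Its gradient is $O(T^{-1/2}|\sigma|N^{1/4+\kappa})$, by Theorem \ref{thm:response}(a) and $q_k\one=\one$. With \eqref{eq:chi}, this gives
\[
|\log Z_{k+1}(x)-\log Z_{k+1}(x')|\lesssim|\sigma|N^{1/4-7\kappa/2}\qquad\text{for }|x-x'|\le N^{1/2-9\kappa}.
\]
The kernel $p_{r_1}$ has mass $O(N^{-D})$ beyond this distance. Hence $|\sigma^{-1}\log(PZ_k/Z_k)|\le N^{1/4-3\kappa}$ for all $k\le n$.

Put $\mathfrak c=\bar g(T)+\sigma^{-1}\log\mathfrak n$. By Proposition \ref{prop:block}, the solution started from $\sigma^{-1}\log PZ_k$ at time $t_k$ is within $N^{1/4-3\kappa}$ of $\mathfrak c+\sigma^{-1}\log Z_{k+1}$ at time $t_{k+1}$. The recursion does not increase supremum distances, so these errors add:
\[
\max_x\big|g(t_k)-k\mathfrak c-\sigma^{-1}\log Z_k\big|\le2nN^{1/4-3\kappa}=o(N^{1/4}).
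\]
One more use of Proposition \ref{prop:block} gives, in the $k$-th block,
\begin{equation}\label{eq:final}
g=k\mathfrak c+g_k+\sigma^{-1}\log\bar v_k+o(N^{1/4}),
\end{equation}
where $\bar v_k$ is the linear evolution of $PZ_k$ with drift $\Psi'(\nabla g_k)$. We treat the terms in turn. All errors below are uniform on $\DN$, in probability.

By Theorem \ref{thm:response}(a), $\bar v_k(t,x)$ is, up to $O(N^{-D})$, an average of $Z_k$ over points within distance $\ell\sqrt T=o(\sqrt N)$ of $x$. By Proposition \ref{prop:product} and the tightness of $\mathsf Y_N$,
\[
\bar v_k(t,x)=1+\beta_N\big(\mathsf Y_N(t/N,x/\sqrt N)+o(1)\big).
\]
Next, $X_k(t)=X(t)-p_{t-t_k}*X(t_k)=o(N^{1/4})$ by the tightness in Lemma \ref{lem:X}. On the event $\mathcal E$ of that lemma, \eqref{eq:point} then gives $g_k=\bar g(t-t_k)+o(N^{1/4})$.

It remains to make the centering linear. Let $\varphi(s)=\bar g(s)-s\bar g(T)/T$ for $0\le s\le T$. The comparison principle and \eqref{eq:blocksup} give $|\varphi(t+s)-\varphi(t)-\varphi(s)|\le\Delta$ for $t+s\le T$, where $\Delta\prec T^{1/4}$. Let $s$ maximize $|\varphi|$. Since $\varphi(T)=0$, the time $s'=\min\{s,T-s\}$ has $|\varphi(s')|\ge|\varphi(s)|-\Delta$. So $|\varphi(s)|\ge|\varphi(2s')|\ge2|\varphi(s)|-3\Delta$, which gives $\max|\varphi|\le3\Delta=o(N^{1/4})$. Also $\sigma^{-1}\log\mathfrak n=o(N^{1/4})$. Thus \eqref{eq:final} becomes
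\[
N^{-1/4}\big(g(t,x)-t\mathfrak c/T\big)=\beta_N^{-1}\log\Big(1+\beta_N\big(\mathsf Y_N(t/N,x/\sqrt N)+o(1)\big)\Big)+o(1).
\]
The field $\mathcal Z$ is continuous and almost surely strictly positive \cite{Mue}. So \eqref{eq:polylimit} and Lemma \ref{lem:remove} give $F_N\to h_\beta$ on $[0,a]\times[-a,a]$, with $v_N=\delta(\mathfrak c/T+e_1)$. The speeds obtained for two values of $a$ give the same limit at time $1$. They therefore differ by $o(N^{-1-\eps})$, and one choice serves for all $a$.

Finally, suppose that $\beta_N\to\beta\ne0$ along a subsequence, while $F_N\to h_0$ for another centering. Then $h_\beta(t,0)$ is Gaussian with variance proportional to $\sqrt t$. As $\E\mathcal Z=1$, this forces $\E\mathcal Z(t,0)^2=e^{C\sqrt t}$. But the chaos expansion gives $\E\mathcal Z(t,0)^2=\sum_k(\beta^2\mu_2\sqrt t)^k/\Gamma(k/2+1)$, which grows exponentially in $t$. This contradiction completes the proof.\qed

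\section{Proof of Theorem \ref{thm:tails}}\label{sec:tails}

Here we work with $f_N$ on $\Z$. We use the following observation twice. Let $r_N\to\infty$, and let $\mathcal B_N$ be a deterministic set of sites with $t\ge2$. Then
\begin{equation}\label{eq:anti}
\PP\big(|\nabla f_N|\le\delta r_N\text{ on }\mathcal B_N\big)\to1\quad\Longrightarrow\quad|\mathcal B_N|\,\PP(|\omega|>3r_N)\to0 .
\end{equation}
Indeed, $\nabla f_N(t,x)$ equals $\delta\omega(t-1,x-1)-\delta\omega(t-1,x+1)$ plus a function of earlier rows. At least half of the sites of $\mathcal B_N$ can be chosen so that these pairs of variables are disjoint. For large $r$, we have $\inf_c\PP(|\omega-c|>r)\ge\PP(|\omega|>3r)$. Conditioning row by row, the probability in \eqref{eq:anti} is at most $(1-\PP(|\omega|>3r_N))^{|\mathcal B_N|/2}$.

If $(F_N)$ is tight, then for each $c>0$, w.h.p.\ $|\nabla f_N|\le cN^{-\eps}=c\delta N^{1/4}$ on the strip $\{t\le2N,\ |x|\le\sqrt N\}$. By \eqref{eq:anti}, $N^{3/2}\PP(|\omega|>3cN^{1/4})\to0$, which is $\Tail6$.

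Now let $\phi(u)=100u^2\one_{\{|u|>1\}}$. Call a site \emph{steep} if $|\nabla f_N|>1$ there, and let $\mathcal C=\{(t,x):t\ge1,\ |x|\le2N-t\}$. We show that w.h.p.\ $\mathcal C$ has no steep site. Then \eqref{eq:anti} gives $N^2\PP(|\omega|>3/\delta)\to0$, which is $\Tail{8\theta}$.

W.h.p.\ the strip has no steep site, and $\delta|\omega|\le N^2$ on $\mathcal C$. Following a path inside the strip then gives $f_N(2N,0)\lesssim N^3$. Since $\phi(u)\ge(|u|-1)/2$, on $\mathcal C$ we have
\[
f_N(t,x)\ge\max\{f_N(t-1,x-1),f_N(t-1,x+1)\}-1-N^2 .
\]
Iterating this from time $0$ and towards $(2N,0)$ shows that $|f_N|\lesssim N^3$ on $\mathcal C$, and hence that $|\nabla f_N|\lesssim N^3$ there.

Suppose that $\mathcal C$ has a steep site. Among the earliest ones choose $(t,x)$ with $|x|$ minimal, breaking ties by a fixed rule. By symmetry we may assume $x<-\sqrt N$. The event that $(t,x)$ is chosen depends only on the noise before time $t$. So, except with probability $O(\ell^2\delta^2)$, we have $\delta|\omega(t+k,y)|\le1/2$ for $0\le k\le\ell$ and $|y-x|\le3\ell$. Put $u_{k,j}=\nabla f_N(t+k,x+k+2j)$ for $k,j\ge0$ and $k+j\le\ell$. As in \eqref{eq:gradrec},
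\[
\big|u_{k+1,j}-\tfrac12(u_{k,j}+u_{k,j+1})-\phi(u_{k,j})+\phi(u_{k,j+1})\big|\le1 .
\]
We have $|u_{0,0}|>1$, and $|u_{0,j}|\le1$ for $j\ge1$. Let $a_k$ be the largest of $2$ and the numbers $|u_{k,j}|$, $j\ge1$. Then $a_1=2$ and $|u_{1,0}|\ge98$. If $|u_{k,0}|\ge10a_k$, then $a_{k+1}\le101a_k^2$ and $|u_{k+1,0}|\ge90u_{k,0}^2\ge10a_{k+1}$. By induction $|u_{\ell,0}|\ge2^\ell\gg N^3$. This is a contradiction, because $(t+\ell,x+\ell)\in\mathcal C$.\qed

\appendix
\section{Some Lemmas}\label{app}

Let $Y$ be a function of finitely many independent variables $\omega_i$, and let $Y^{(i)}$ be obtained by replacing $\omega_i$ with an independent copy $\omega_i'$. For $m\ge2$, Theorem 2 of \cite{BBLM} and Jensen's inequality give
\begin{equation}\label{eq:ES}
\|(Y-\E Y)_+\|_m\le C_m\Big\|\Big(\sum_i(Y-Y^{(i)})_+^2\Big)^{1/2}\Big\|_m .
\end{equation}
If $Y$ takes values in a Euclidean space of any dimension, then
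\begin{equation}\label{eq:ESvec}
\big\||Y-\E Y|\big\|_m\le C_m\Big\|\Big(\sum_i|Y-Y^{(i)}|^2\Big)^{1/2}\Big\|_m .
\end{equation}
To see this, apply \eqref{eq:ES} to $\pm\langle\mathbf g,Y\rangle$, average the $m$-th power over a standard Gaussian vector $\mathbf g$, and use Minkowski's inequality in $L^{m/2}(d\mathbf g)$.

\begin{lemma}\label{lem:conc}
Suppose that w.o.p.\ $|Y-Y^{(i)}|\le a_i|\omega_i-\omega_i'|$ for all $i$, with deterministic $a_i$, and that $|Y|$, $a_i|\omega_i|$ and the number of variables are at most $N^C$. Let $A_m\ge N^{-C}$ be an upper bound for $(\sum_ia_i^2\|\omega_i\|_m^2)^{1/2}$. Then
\[
\|Y-\E Y\|_m\lesssim A_m,\qquad Y-\E Y\prec A_2+\max_ia_i|\omega_i| .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:ESvec} and Minkowski's inequality. For $y=2^jA_2$, $j\ge1$, the event $\mathcal E_y=\{\max_ia_i|\omega_i|\le y\}$ has probability at least $1/2$ by Chebyshev's inequality. Conditioning on it gives a product measure with density at most $2$, so the hypothesis still holds w.o.p. Under this measure, $\sum_ia_i^2(\omega_i-\omega_i')^2\prec y^2$ by Bernstein's inequality. So $Y-\E[Y|\mathcal E_y]\prec y$ by \eqref{eq:ESvec}. Also $|\E[Y|\mathcal E_y]-\E Y|\le2\|Y-\E Y\|_1\lesssim y$. A union bound over the $O(\log N)$ relevant values of $y$ finishes the proof.
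\end{proof}

For $1\le L\le2\sqrt T$ and a position $y$, let $\|\cdot\|_\pm^{L,y}=\max_Qe^{\dist(Q,y)/L}\|\cdot\|_Q^\pm$, where $Q$ runs over intervals of diameter at most $L$.

\begin{lemma}\label{lem:young}
For every window $Q$,
\begin{equation}\label{eq:young}
\|\mu U\|_Q^-\lesssim\log N\,\|\mu\|_Q^-\|U\|_Q^+ .
\end{equation}
For $r\le L^2$, with $r\ge1$ in the second bound,
\[
\|p_r*\mu\|_+^{L,y}\lesssim(r+1)^{-1/2}\|\mu\|_-^{L,y},\qquad\|K_r*\mu\|_+^{L,y}\lesssim r^{-1}\|\mu\|_-^{L,y}.
\]
The same bounds hold for the unweighted norms $\|\cdot\|_\pm$ when $r\le4T$.
\end{lemma}

\begin{proof}
Let $x_I$ denote the left endpoint of an interval $I$. For a partition of $I$ into $k\ge2$ consecutive intervals $J_j$, consider the sum $\sum_j\mu(J_j)U(x_{J_j})$. Merging $J_{j-1}$ with $J_j$ changes it by $|\mu(J_j)||U(x_{J_j})-U(x_{J_{j-1}})|$. By Cauchy--Schwarz, this is at most $\|\mu\|_I^-[U]_I/(k-1)$ for some $j$. Starting from single sites and merging repeatedly, we get
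\[
|(\mu U)(I)|\lesssim\log N\,\|\mu\|_I^-\|U\|_Q^+ .
\]
The squares $(\|\mu\|_I^-)^2$ are superadditive over disjoint intervals, so \eqref{eq:young} follows.

By summation by parts, a finitely supported kernel $k$ is a linear combination of indicators of intervals joining the origin to points $x$, with coefficients $k(x)-k(x\pm2)$. Convolving $\mu$ with such an indicator gives a moving sum. An increment of this sum is a difference of two sums of $\mu$ over intervals, one at each end. So its $\|\cdot\|_Q^+$ norm is bounded by the $\|\cdot\|^-$ norms of $\mu$ on $O(1+|x|/L)$ intervals of diameter at most $L$, all within distance $|x|+2$ of $Q$. Therefore
\[
\|k*\mu\|_+^{L,y}\lesssim\|\mu\|_-^{L,y}\sum_x|k(x+2)-k(x)|e^{2|x|/L},
\]
and likewise without weights. The Gaussian bounds on differences of $p_r$ finish the proof.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $z=(t,x)$ and $z'=(s,y)$ with $0\le s\le t\le T+1$, and let $\eta'\le\ell^{-1}$. If $\|b(r)\|_-\le\eta'$ for $s<r<t$, then the kernel of $b$ satisfies
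\[
|\nabla q(z;z')-K(z-z')|\lesssim\eta'\log^2N\;\Gamma_1(z-z').
\]
If the bound on $b$ also holds at $r=t$, then $|q(z;z')-p(z-z')|\lesssim\eta'\log^2N\;\Gamma_0(z-z')$.
\end{lemma}

\begin{proof}
Take $s=0$, $L=\sqrt{t+1}$ and $v=q(\cdot\,;z')$. Duhamel's formula reads
\[
v(r)=p_r*\one_y+\sum_{1\le j\le r}p_{r-j}*(b\nabla v)(j),\qquad\nabla v(r)=K_r*\one_y+\sum_{1\le j<r}K_{r-j}*(b\nabla v)(j).
\]
Since $\|\one_y\|_-^{L,y}=1$, Lemma \ref{lem:young} shows that $a_r=\|\nabla v(r)\|_+^{L,y}$ satisfies
\[
a_r\le\frac Cr+C\eta'\log N\sum_{j<r}\frac{a_j}{r-j}\qquad(1\le r\le t).
\]
As $\sum_{j<r}\frac1{j(r-j)}\lesssim r^{-1}\log N$, induction gives $a_r\le2C/r$. Insert this into the two Duhamel sums at $r=t$, and evaluate at $x$.
\end{proof}

\begin{lemma}\label{lem:X}
The finite-dimensional distributions of $N^{-1/4}X(Nt,\sqrt Nx)$, $t\le a$, converge to those of $h_0$. Under $\Tail6$ these fields are tight, and the event
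\[
\mathcal E=\big\{|\tw(s,y)|\le N^{1/4}(1+|y|/\sqrt N)\text{ for all }s\le aN\text{ and all }y\big\}
\]
holds w.h.p.
\end{lemma}

\begin{proof}
We have $X(z)=\sum_ip(z-i)\tw_i$. The covariances converge by the local limit theorem, in which parity produces the factor $2$ of $2\mu_2$. Lindeberg's condition follows from uniform integrability. This proves the first claim.

Assume $\Tail6$. A union bound gives $\PP(\mathcal E)\to1$. Conditionally on $\mathcal E$, the variables $\tw(s,y)$ are independent, with means $O(N^{-5/4})$, bounded variances, and eighth moments $o(N^{1/2})(1+|y|/\sqrt N)^2$. In particular the conditional mean of $X$ is uniformly $o(1)$. For $d=|t-t'|^{1/2}+|x-x'|$, the Gaussian bounds give
\begin{equation}\label{eq:pincr}
\sum_i\big(p(z-i)-p(z'-i)\big)^2\lesssim d .
\end{equation}
By Rosenthal's inequality, $\E[|X(z)-X(z')|^8\mid\mathcal E]\lesssim d^4+o(N^{1/2})$ when $|x|,|x'|\lesssim\sqrt N$. In this region a parabolic grid of mesh $d$ has $O(N^{3/2}d^{-3})$ neighboring pairs. The largest increment over these pairs thus has $L^8$ norm at most $C(N^{3/2}d)^{1/8}+o(N^{1/4})d^{-3/8}$. The sum over dyadic $1\le d\le r\sqrt N$ is at most $(Cr^{1/8}+o(1))N^{1/4}$. Tightness follows by chaining.
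\end{proof}

\begin{lemma}\label{lem:density}
For i.i.d.\ noise satisfying $\Tail6$, the variable $\mathcal K$ has a smooth density $\pi$, and $|\pi(u)|+|\pi'(u)|\lesssim(1+|u|)^{-4}$.
\end{lemma}

\begin{proof}
The bound \eqref{eq:char} also holds for $\omega$. We have $|K_r|\lesssim r^{-1}$ and $\sum_yK_r(y)^2\asymp r^{-3/2}$. Keeping only the rows $r\ge C|\tau|$ gives $|\E e^{\mathrm i\tau\mathcal K}|\le e^{-c|\tau|^{3/2}}$ for $|\tau|\ge1$. So $\pi$ exists and has bounded derivatives of all orders. By Rosenthal's inequality $\E|\mathcal K|^5<\infty$, and hence $\int_u^{u+1}\pi\lesssim(1+|u|)^{-5}$. The Gagliardo--Nirenberg inequality on $[u,u+1]$, applied between this bound and a high derivative, gives the claim.
\end{proof}

\end{document}
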